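\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bI}{\mathbf{I}}

\begin{document}

\title[Upper tail of the chromatic number]{On the upper tail of the chromatic number of random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How unlikely is it that a random hypergraph needs a constant factor more colors than it typically does? We determine the first order asymptotics of the log-probability, for both the weak and the strong chromatic number of the random $r$-uniform hypergraph. The results hold for every $r\ge3$, from unbounded average degree up to constant density.

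The deviation is caused by a small set of vertices, but planting a clique on it is in general not optimal. For weak colorings, the rate is governed by the Erd\H{o}s--Hajnal problem on the fewest edges that force a given chromatic number. For strong colorings, the rate is explicit and has a phase transition, below which it is attained by planting an approximate Steiner system. We also determine asymptotically how many edges must be added to a random hypergraph to raise its chromatic number by a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The upper tail problem in random graphs}

An upper tail problem asks for the probability that a statistic of a random graph exceeds its typical value by a constant factor. For the number of copies of a fixed graph in a sparse random graph, a long line of work has shown that, over a wide range of densities, the cheapest way to produce this deviation is to plant a clique or a hub; see \cite{CD16,BGLZ,HMS,CHMS}. Liu and Zhao \cite{LZ} took up the problem for hypergraphs and found that these two structures no longer suffice. Their work was continued by Cook, Dembo and Pham \cite{CDP} and by Cook and Nguyen \cite{CN}.

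These results concern polynomials of bounded degree in the edge indicators. It is natural to ask whether planting also explains the upper tails of global statistics, and the basic example is the chromatic number. Its typical value was found by Bollob\'as \cite{Bol} and {\L}uczak \cite{Luc} for graphs, and by Krivelevich and Sudakov \cite{KS} for hypergraphs. For graphs, exponential tail bounds were obtained by Krivelevich, Sudakov, Vu and Wormald \cite{KSVW}. Sudakov and Vu \cite{SV} studied how the chromatic number responds to added edges. For sufficiently dense random graphs, Alon and Sudakov \cite{AS} found the order of the number of edges needed to raise it by a constant factor, and they asked whether building a clique is the cheapest way to do so.

As with subgraph counts, a solution has two parts:
\begin{enumerate}
\item[(1)] showing that the deviation is caused by a small set of vertices;
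\item[(2)] finding the cheapest structure on such a set.
\end{enumerate}
The large deviation frameworks for subgraph counts do not supply Step (1), since the chromatic number depends on independent sets of growing size.

\subsection{Random hypergraphs}

We carry out both steps for the random $r$-uniform hypergraph (or \emph{$r$-graph}) $G=G^{(r)}_{n,p}$. The chromatic number $\chi$ of a hypergraph is the least number of colors in a vertex coloring with no monochromatic edge. For $2\le t\le r$, the \emph{$t$-shadow} $\partial_tG$ is the $t$-graph of all $t$-sets contained in an edge of $G$. Then $\chi(\partial_rG)=\chi(G)$ is the \emph{weak} chromatic number. At the other extreme, $\chi(\partial_2G)$ is the \emph{strong} chromatic number, for which every edge must receive $r$ distinct colors.

Given $t$, put
\[
q=1-(1-p)^{\binom{n-t}{r-t}},\qquad \theta=\log\frac1{1-q},\qquad d=n^{t-1}q,\qquad
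\chi_0=\left(\frac{(t-1)\,\theta\, n^{t-1}}{t!\,\log d}\right)^{1/(t-1)}.
\]
Thus $q$ is the density of $\partial_tG$, and $\chi_0$ is the typical value of $\chi(\partial_tG)$ to first order; see \cite{KS}. Throughout the paper we fix $c,\delta>0$, and we assume that $p=p(n)$ and the integer $m=m(n)$ satisfy
\begin{equation}\label{eq:range}
d\to\infty,\qquad q\le 1-c,\qquad (1+\delta)\chi_0\le m=o(n).
\end{equation}
The main case is $m=\lceil(1+\delta)\chi_0\rceil$.

The problem of finding the fewest edges in an $r$-graph with chromatic number at least $m$ goes back to Erd\H{o}s and Hajnal. Confirming a conjecture of Alon \cite{Alon}, Cherkashin and Petrov \cite{CP} proved that this minimum is $(L_r+o(1))m^r$ as $m\to\infty$, for some constant $0<L_r<\infty$. Clearly $L_2=1/2$.

\begin{theorem}\label{thm:rate}
Fix $r\ge3$ and let $G=G^{(r)}_{n,p}$.
\begin{enumerate}
\item[(a)] \textup{(Weak colorings.)} If \eqref{eq:range} holds with $t=r$, then
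\[
\PP(\chi(G)\ge m)=\exp\bigl(-(1+o(1))\,L_r\,m^r\log(1/p)\bigr).
\]
\item[(b)] \textup{(Strong colorings.)} If \eqref{eq:range} holds with $t=2$, then
\[
\PP(\chi(\partial_2G)\ge m)=\exp\left(-(1+o(1))\binom m2\min\left\{\log\frac1q,\ \binom r2^{-1}\log\frac1{m^{r-2}p}\right\}\right).
\]
\end{enumerate}
\end{theorem}

Both parts show behavior that cannot occur in graphs. In (a), planting a clique would give the constant $(r-1)^r/r!$, which grows exponentially in $r$. In contrast, $L_r=O(r^3\log r)$ by a result of Akolzin and Shabanov \cite{AkS}, and $L_r$ is smaller than the clique constant for every $r\ge4$; see \cite{Alon,CP}. We obtain no new information on the value of $L_r$. Part (a) shows that computing the rate is the same problem as computing $L_r$.

In (b), the first term comes from covering each pair in an $m$-set by its own edge, whose other vertices lie outside the set. The second comes from planting an approximate Steiner system inside the $m$-set. For $m=\lceil(1+\delta)\chi_0\rceil$ we have
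\[
\log\frac1{m^{r-2}p}=(r-1)\log\frac1q+(r-2)\log\log d+O(1),
\]
so the Steiner system takes over once $q$ drops below $(\log n)^{-2/(r-1)}$.

The same method answers the hypergraph version of the question of Alon and Sudakov.

\begin{theorem}\label{thm:resilience}
Fix $r\ge3$ and assume \eqref{eq:range} with $t=r$. With high probability, the least number of edges that must be added to $G^{(r)}_{n,p}$ to make its chromatic number at least $m$ is $(1+o(1))(1-p)L_rm^r$.
\end{theorem}

The proofs of Theorems \ref{thm:rate}(a) and \ref{thm:resilience} do not use $r\ge3$, but for graphs they lead back to the clique. For the intermediate shadows $2<t<r$ we find the order of the rate at all densities, and the leading constant when $q$ is bounded away from zero (Theorem \ref{thm:general}).

\subsection{Paper organization}
In Section \ref{sec:cores} we define cores and state the reduction of the upper tail to them, which is Step (1). Section \ref{sec:constructions} gives the constructions. In Section \ref{sec:cost} we bound the probability of a core, which is Step (2), and deduce the main theorems. Section \ref{sec:finding} proves the reduction and ends with an open problem. It relies on a lemma about independent sets, proved in Appendix \ref{app:robust}.

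\section{Reduction to cores}\label{sec:cores}

\subsection{Notation}
Fix $2\le t\le r$ and write $\partial=\partial_t$. We identify a hypergraph $\Gamma$ with its edge set, so that $|\Gamma|$ is its number of edges. We write \emph{whp} for ``with probability $1-o(1)$'', and
\[
I_x(y)=y\log\frac yx+(1-y)\log\frac{1-y}{1-x}.
\]

It suffices to prove our theorems along a subsequence of any given sequence. We therefore assume that $q$, $\log d/\log n$, $\log m/\log n$ and $\chi_0/m$ all converge. We call the regime \emph{very sparse} if $d=n^{o(1)}$, \emph{dense} if $q=n^{-o(1)}$, and \emph{sparse} otherwise.

Fix $\eps>0$, small in terms of $r,c,\delta$. Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\asymp$ depend only on $r,c,\delta$. A subscript $\eps$ allows them to depend on all fixed parameters. Put
\[
k=\lfloor(1-\eps)n/\chi_0\rfloor,\qquad \Lambda=1+\log(1/q).
\]
Then $k\to\infty$, and
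\begin{equation}\label{eq:basic}
n^{r-t}p\asymp q\asymp\theta,\qquad qk^{t-1}\asymp\log d,\qquad \Lambda=O(\log k).
\end{equation}
Define $p_1>p$ by $1-p_1=(1-p)^{1+\eps/8}$, and let $G_1=G^{(r)}_{n,p_1}$.

\subsection{Cores}
A core is a vertex set that needs nearly $m$ colors, provided that its color classes mostly avoid a sparse family of small sets. We borrow the word from \cite{HMS}, where it has a similar role.

\begin{definition}
Let $\Gamma$ be a $t$-graph. A vertex set $U$ is a \emph{core} of $\Gamma$ if there is a family $\cH$ of nonempty subsets of $U$, each of size less than $t$, with the following properties.
\begin{itemize}
\item For each $j$, at most $m^jk^{-1/3}$ members of $\cH$ have size $j$.
\item Call a set \emph{clean} if it contains no member of $\cH$. Every proper coloring of $\Gamma[U]$ in which all but at most $\eps m$ classes are clean uses at least $(1-\sqrt\eps)m$ colors.
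\end{itemize}
\end{definition}

A core remains a core when edges are added. The following result is proved in Section \ref{sec:finding}.

\begin{prop}[Added edges create a core]\label{prop:local}
For every fixed $K$ there is a constant $C_0$ such that whp the following holds. If $F$ is a $t$-graph with $|F|\le K\Lambda m^t$, and $\Gamma\subseteq\partial G_1\cup F$ has $\chi(\Gamma)\ge m$, then $\Gamma$ has a core with at most $C_0q^{-\eps}m$ vertices.
\end{prop}

\begin{theorem}[Reduction to cores]\label{thm:reduction}
There is a constant $C_0$ such that
\[
\PP\bigl(\chi(\partial G)\ge m\text{ and $\partial G$ has no core with at most $C_0q^{-\eps}m$ vertices}\bigr)\le\exp(-2L_t\Lambda m^t).
\]
\end{theorem}

To state the resulting bounds, put
\[
\mu=\min\left\{\log\frac1q,\ \min_{t<j\le r}\binom jt^{-1}\log\frac1{m^{j-t}n^{r-j}p}\right\}.
\]
The $j$-th term is the cost per shadow edge of using edges that have $j$ vertices in a set of about $m$ vertices. Since $m^{j-t}n^{r-j}p=o(q)$ for $j>t$, we have $\mu\asymp\log(1/q)$. If $q\not\to0$, then $\mu=\log(1/q)$ for large $n$.

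\begin{theorem}[Bounds for all shadows]\label{thm:general}
Fix $2\le t\le r$ and assume \eqref{eq:range}. Then
\[
(1-o(1))L_tm^t\mu\le-\log\PP(\chi(\partial_t G)\ge m)\le(1+o(1))L_tm^t\log(1/q).
\]
\end{theorem}

\subsection{Preliminaries}
We use the following known facts.
\begin{enumerate}
\item[(F1)] (Chernoff.) If $S$ is a sum of independent random variables with values in $[0,b]$, then $\PP(S\ge x)\le(\ee\,\EE S/x)^{x/b}$. This is at most $2^{-x/b}$ when $x\ge6\,\EE S$.
\item[(F2)] (Erd\H{o}s--Lov\'asz \cite{EL}.) A $t$-graph with maximum degree at most $\Delta\ge1$ has chromatic number $O(\Delta^{1/(t-1)})$.
\item[(F3)] (Spencer \cite{Spe}.) A $t$-graph with $v$ vertices and $e$ edges has an independent set of size $\Omega\bigl(v/(1+(e/v)^{1/(t-1)})\bigr)$.
\item[(F4)] (Cherkashin--Petrov \cite{CP}, restated.) There is $C_\eps\ge1$ such that every $t$-graph $\Gamma$ satisfies $\chi(\Gamma)\le(1+\eps)(|\Gamma|/L_t)^{1/t}+C_\eps$.
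\item[(F5)] (Krivelevich--Sudakov \cite{KS}.) If $d\to\infty$ and $q\to0$, then whp $\chi(\partial G)=(1+o(1))\chi_0$.
\item[(F6)] (Kahn \cite{Kahn}.) If a hypergraph of bounded edge size has maximum degree at most $\Delta$, and any two vertices lie in $o(\Delta)$ common edges, then its edges can be split into $(1+o(1))\Delta$ matchings.
\end{enumerate}

The next lemma converts statements about added edges into tail bounds. Its proof is Marton's coupling argument \cite{Mar}, run at two different densities. Let $\PP_x$ be the law of the random subset of a finite set that contains each element independently with probability $x$.

\begin{lemma}[Sprinkling]\label{lem:sprinkle}
Let $0<x<y<1$, let $\cA,\cB$ be nonempty families of subsets, and let $\rho=\min\{|X\setminus Y|:X\in\cA,\ Y\in\cB\}$. Then
\[
\textup{(a)}\quad\rho\le\frac{4y}{y-x}\log\frac1{\PP_x(\cA)\PP_y(\cB)},\qquad\qquad
\textup{(b)}\quad\rho\le\frac{1-y}{I_x(y)\,\PP_y(\cB)}\log\frac1{\PP_x(\cA)}.
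\]
\end{lemma}

\begin{proof}
Generate $X\sim\PP_x(\cdot\mid\cA)$ and $Y\sim\PP_y(\cdot\mid\cB)$ one element at a time. Let $\alpha_i$ be the probability that $i\in X$ given the earlier coordinates of $X$, and define $\beta_i$ likewise for $Y$. Decide both $i$-th coordinates with the same fresh uniform random variable. Then $\EE|X\setminus Y|=\EE\sum_i(\alpha_i-\beta_i)_+$. The chain rule for relative entropy gives
\[
\EE\sum_iI_x(\alpha_i)=\log\frac1{\PP_x(\cA)},\qquad \EE\sum_iI_y(\beta_i)=\log\frac1{\PP_y(\cB)}.
\]
Let $z=(x+y)/2$. For $\alpha\ge z$ and $\beta\le z$ we have
\[
I_x(\alpha)\ge\frac{(\alpha-x)^2}{2\alpha}\ge\frac{y-x}{4y}(\alpha-z),\qquad
I_y(\beta)\ge\frac{(y-\beta)^2}{2y}\ge\frac{y-x}{4y}(z-\beta).
\]
Since $(\alpha-\beta)_+\le(\alpha-z)_++(z-\beta)_+$ for all $\alpha,\beta$, part (a) follows.

For (b), use the same coupling with $Y\sim\PP_y$ unconditioned, so that $\beta_i=y$. We have $(\alpha-y)_+\le(1-y)I_x(\alpha)/I_x(y)$ for all $\alpha\in[0,1]$, and $\EE|X\setminus Y|\ge\rho\,\PP_y(\cB)$.
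\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Take $K$ large in terms of $\eps$, and take $C_0$ from Proposition \ref{prop:local}. Let $\cA$ be the event in the theorem, and let $\cB$ be the family of $r$-graphs $G_1$ for which the conclusion of the proposition holds. Suppose that $\PP_p(\cA)>\exp(-2L_t\Lambda m^t)$. As $p_1/(p_1-p)=O_\eps(1)$, Lemma \ref{lem:sprinkle}(a) gives $X\in\cA$ and $Y\in\cB$ with $|X\setminus Y|=O_\eps(\Lambda m^t)$, where the constant does not depend on $K$. Hence $|\partial X\setminus\partial Y|\le K\Lambda m^t$. So $\partial X$ has a core with at most $C_0q^{-\eps}m$ vertices, contradicting $X\in\cA$.
\end{proof}

\section{The constructions}\label{sec:constructions}

\subsection{Planting an extremal hypergraph}
A first guess is to plant a clique on $(t-1)(m-1)+1$ vertices. As Alon \cite{Alon} observed, Tur\'an systems can reach the same chromatic number with fewer edges.

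\begin{example}
Giraud constructed $4$-graphs of density $5/16+o(1)$ in which every five vertices span an edge; see \cite{Sid}. On $4m$ vertices, such a $4$-graph has chromatic number at least $m$ and about $\frac{10}3m^4$ edges. The clique has about $\frac{27}8m^4$ edges, which is more.
\end{example}

\begin{lemma}\label{lem:plant}
There is a $t$-graph $H$ on $[n]$ with $\chi(H)\ge m$ and $|H|=(1+o(1))L_tm^t$. Consequently $\PP(\chi(\partial G)\ge m)\ge q^{(1+o(1))L_tm^t}$.
\end{lemma}

\begin{proof}
Take a $t$-graph with chromatic number at least $(1+\sqrt\eps)m$ and at most $(1+O(\sqrt\eps))L_tm^t$ edges. By (F2), its vertices of degree at most $(\eps m)^{t-1}$ can be colored with $O(\eps m)$ colors. Delete them. What remains has chromatic number at least $m$, and it has $O_\eps(m)\le n$ vertices. Letting $\eps\to0$ slowly gives $H$. Finally, $\PP(H\subseteq\partial G)\ge q^{|H|}$ by Harris's inequality.
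\end{proof}

\subsection{Planting a Steiner system}
For strong colorings, one edge can cover $\binom r2$ pairs. A \emph{partial Steiner system} is an $r$-graph in which every pair lies in at most one edge. The following bound is much larger than the probability of containing any one such system.

\begin{lemma}\label{lem:steiner}
If $t=2<r$ and $q\to0$, then
\[
-\log\PP(\chi(\partial G)\ge m)\le(1+o(1))\binom m2\binom r2^{-1}\log\frac1{m^{r-2}p}.
\]
\end{lemma}

\begin{proof}
Fix a set $X$ of $m$ vertices, and put $b=\binom m2/\binom r2$. Let $\Delta\to\infty$ so slowly that $\Delta\le\min\{\log m,\log(1/q)\}$, and let $p^*=\Delta/\binom{m-2}{r-2}$. Then $p^*\ge p$.

The $p^*$-random $r$-graph on $X$ whp has $(1+o(1))\Delta b$ edges. Delete every edge that contains a pair of degree more than $\Delta+\Delta^{2/3}$, or that shares three vertices with another edge. Each edge is deleted with probability $o(1)$. View each remaining edge as a set of $\binom r2$ pairs. Two distinct pairs lie in at most one remaining edge, so (F6) applies. The largest of the resulting matchings is a partial Steiner system, and whp it has $(1-o(1))b$ edges.

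We obtain $G[X]$ from this random $r$-graph by keeping each edge with probability $p/p^*$. The system has at most $b$ edges, so it survives with probability at least $(p/p^*)^b$. It leaves $o(m^2)$ pairs uncovered. Each of these pairs is, independently and with probability at least $q/2$, the intersection of $X$ with an edge of $G$. Thus $X$ is a clique of $\partial G$ with probability at least $\frac12(p/p^*)^b(q/2)^{o(m^2)}$. The lemma follows, because $\log(1/(m^{r-2}p))\ge\log(1/q)\to\infty$ and $\log\Delta=o(\log(1/q))$.
\end{proof}

\section{The cost of a core}\label{sec:cost}

\subsection{Vanishing density}
When $q\to0$, it is enough to count the edges in a core. The random partition in the next proof is taken from \cite{CP}.

\begin{lemma}[Cores have many edges]\label{lem:manyedges}
If $U$ is a core of $\Gamma$, then there is $X\subseteq U$ such that $\Gamma[X]$ has minimum degree at least $\sqrt m$ and at least $(1-O(\sqrt\eps))L_tm^t$ edges.
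\end{lemma}

\begin{proof}
Obtain $X$ from $U$ by repeatedly deleting a vertex of degree less than $\sqrt m$. Coloring greedily in the reverse order, we can color $U\setminus X$ with at most $\sqrt m+1$ colors.

Place each vertex of $X$ independently and uniformly in one of $g=\lceil\eps m/C_\eps\rceil$ parts, and color each part optimally with its own colors. A part spans $|\Gamma[X]|/g^t$ edges in expectation. By (F4) and Jensen's inequality, the expected total number of colors on $U$ is at most
\[
(1+\eps)\bigl(|\Gamma[X]|/L_t\bigr)^{1/t}+2\eps m.
\]
The expected number of members of $\cH$ that lie inside a single part is at most $\sum_{j<t}m^jk^{-1/3}g^{1-j}=o(m)$. So whp all but $\eps m$ classes are clean, and then at least $(1-\sqrt\eps)m$ colors are used. Comparing the two bounds proves the lemma.
\end{proof}

\begin{lemma}[Dense small sets are unlikely]\label{lem:firstmoment}
Suppose that $q\to0$, and fix $C_0,\alpha,\beta>0$. The probability that some set $X$ with $|X|\le C_0q^{-\eps}m$ spans at least $\max\{\alpha m^t,\beta|X|\sqrt m\}$ edges of $\partial G$ is at most $\exp(-(1-O(\eps))\alpha m^t\mu)$.
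\end{lemma}

\begin{proof}
Let $y=\mu-\eps r\log(1/q)=(1-O(\eps))\mu$, and let $|X|=v\le C_0q^{-\eps}m$. We have $|(\partial G)[X]|\le\sum_{e\in G}\binom{|e\cap X|}t$. The definition of $\mu$ and \eqref{eq:basic} give $m^{j-t}n^{r-j}p=O(\ee^{-\mu\binom jt})$ for $t\le j\le r$. Therefore
\[
\log\EE\exp\bigl(y\,|(\partial G)[X]|\bigr)\le\sum_{j=t}^rv^jn^{r-j}p\,\ee^{y\binom jt}=O_\eps\bigl(m^tq^{-\eps r}\ee^{y-\mu}\bigr)=O_\eps(m^t).
\]
So $X$ spans at least $h_v=\max\{\alpha m^t,\beta v\sqrt m\}$ edges with probability at most $\exp(-(1-o(1))yh_v)$.

Only $v=\Omega_\eps(m)$ is possible. For such $v$ we have $\log(\ee n/v)=O_\eps(\log k)$, and $\log k=O(\log(1/q)+\log\log d)$. Since $m\ge\chi_0$, we get $\log\binom nv=O_\eps(h_v\log k/\sqrt m)=o(yh_v)$. Now sum over $X$ and $v$.
\end{proof}

\subsection{Constant density}
When $q$ is bounded away from zero, a typical set of $O(m)$ vertices already spans order $m^t$ edges, so counting edges is too crude. We show instead that the random edges are of little help in building a core.

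\begin{lemma}[Completing a core]\label{lem:dense}
Suppose that $q\not\to0$. Fix $C>0$ and $0<x<1$. Then whp $Y=G^{(t)}_{n,x}$ has the following property. If $|U|\le Cm$ and $U$ is a core of $Y\cup F$, then $|F|\ge(1-O(\sqrt\eps))(1-x)L_tm^t$.
\end{lemma}

\begin{proof}
Here $m=n^{1-o(1)}$. Fix a large integer $N$ and a small $\gamma>0$, in terms of $\eps,C,x$.

We first show that the independent $N$-sets of $Y$ are evenly distributed. Let $W$ have size $y\ge\eps m$. For $T\subseteq W$ with $|T|=j\le t$, let $Z_T$ count the independent $N$-subsets of $W$ that contain $T$. Put $\zeta_T=\binom{y-j}{N-j}(1-x)^{\binom Nt}$ if $j<t$. If $j=t$, multiply this expression by $1_{T\notin Y}/(1-x)$. Then $\EE(Z_T-\zeta_T)^2=O_\eps(y^{2(N-j)-1})$, so $\sum_T|Z_T-\zeta_T|$ has mean $O_\eps(y^{N-1/2})$. Changing one edge changes this sum by $O_\eps(y^{N-t})$. By the bounded differences inequality, the sum exceeds $y^{N-1/4}$ with probability $\exp(-\Omega_\eps(y^{t-1/2}))$. So whp this happens for no $W$.

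Assume this. If $S$ is a uniformly random independent $N$-subset of $W$, and $h$ is a $[0,1]$-valued function on the $j$-subsets of $W$, then
\begin{equation}\label{eq:even}
\EE\sum_{T\subseteq S}h(T)=\frac{\binom Nj}{\binom yj}\sum_Th(T)+o(1)\quad(j<t),\qquad
\EE\sum_{T\subseteq S}h(T)\le\frac{(N/y)^t}{1-x}\sum_Th(T)+o(1)\quad(j=t).
\end{equation}

Now let $U$, $F$ and $\cH$ be given. For $W\subseteq U$, define
\[
\Phi(W)=|F[W]|+\gamma\binom{|W|}t,\qquad \Psi(W)=\left(\frac{\Phi(W)}{(1-x)L_t}\right)^{1/t}.
\]
Let $|W|=y\ge\eps m$, and let $S$ be as above. By (F4), \eqref{eq:even} and Jensen's inequality,
\[
\EE\,\chi(F[S])\le(1+\eps)\frac Ny\Psi(W)+C_\eps+o(1).
\]
Apply \eqref{eq:even} to the degrees in $F[W]$ divided by $y^{t-1}$. Only $O_\eps(y^{t-2})$ edges have two vertices in $S$, and $\Phi(W)\ge\gamma\binom yt$. Hence $\EE[\Phi(W)-\Phi(W\setminus S)]\ge(1-o(1))(tN/y)\Phi(W)$. By concavity of the $t$-th root,
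\[
\EE[\Psi(W)-\Psi(W\setminus S)]\ge\frac Ny\Psi(W)-o(1).
\]
Both $\chi(F[S])$ and $\Psi(W)-\Psi(W\setminus S)$ are bounded, and \eqref{eq:even} shows that $S$ is clean with probability $1-o(1)$. So there is a clean $N$-set $S\subseteq W$, independent in $Y$, with
\[
\chi((Y\cup F)[S])=\chi(F[S])\le(1+\eps)\bigl(\Psi(W)-\Psi(W\setminus S)\bigr)+C_\eps+1.
\]

Starting from $W=U$, remove such sets one at a time, and color each with new colors. When fewer than $\eps m$ vertices remain, give each its own color. All but $\eps m$ classes are clean, so
\[
(1-\sqrt\eps)m\le(1+\eps)\Psi(U)+(C_\eps+1)\frac{Cm}N+\eps m\le(1+\eps)\left(\frac{|F|}{(1-x)L_t}\right)^{1/t}+3\eps m,
\]
by the choice of $N$ and $\gamma$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The upper bound is Lemma \ref{lem:plant}. For the lower bound, by Theorem \ref{thm:reduction} it suffices to show that $\partial G$ has a core with at most $C_0q^{-\eps}m$ vertices with probability at most $\exp(-(1-O(\sqrt\eps))L_tm^t\mu)$. If $q\to0$, this follows from Lemmas \ref{lem:manyedges} and \ref{lem:firstmoment}.

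Suppose that $q\not\to0$, so that $\mu=\log(1/q)$. Fix $x\in(1-c,1)$ so close to $1$ that $I_q(x)\ge(1-\eps)\log(1/q)$. There are only $\exp(o(m^t))$ sets $U$ of size $O_\eps(m)$, so we may fix one. Write $(\partial G)[U]=\Gamma\cup\Gamma'$, where $\Gamma$ comes from the edges with exactly $t$ vertices in $U$, and $\Gamma'$ from those with more. Then $\Gamma$ is a binomial random $t$-graph of density at most $q$. The expected number of edges of the second kind is $o(m^t)$. So by (F1), the probability that $|\Gamma'|>\eps(1-x)L_tm^t$ is smaller than $\exp(-Bm^t)$ for every fixed $B$.

Let $\cA$ be the increasing family of $t$-graphs on $U$ that have $U$ as a core after adding at most $\eps(1-x)L_tm^t$ edges. Let $\cB$ consist of the restrictions to $U$ of the $t$-graphs $Y$ with the property in Lemma \ref{lem:dense}. Then $\PP_x(\cB)=1-o(1)$, and $|X\setminus Y|\ge(1-O(\sqrt\eps))(1-x)L_tm^t$ for all $X\in\cA$ and $Y\in\cB$. Lemma \ref{lem:sprinkle}(b) gives
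\[
-\log\PP(\Gamma\in\cA)\ge-\log\PP_q(\cA)\ge(1-O(\sqrt\eps))\,I_q(x)L_tm^t.
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
If $t=r$, then $\mu=\log(1/p)$, and (a) follows from Theorem \ref{thm:general}.

Let $t=2$. If $q\not\to0$, then both $\mu$ and the minimum in (b) equal $\log(1/q)$, and Theorem \ref{thm:general} applies again. Suppose that $q\to0$. The function $\ell(j)=\log(1/(m^{j-2}n^{r-j}p))$ is affine in $j$, so $\ell(j)-z\binom j2$ is concave for every $z\ge0$. Hence $\ell(j)/\binom j2$ is minimized over $2\le j\le r$ at $j=2$ or $j=r$. Since $\ell(2)=\log(1/q)+O(1)$, the minimum in (b) is $\mu+O(1)$. Now combine Theorem \ref{thm:general} with Lemma \ref{lem:steiner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resilience}]
The $r$-graph $H$ from Lemma \ref{lem:plant} whp has $(1-p+o(1))|H|$ edges outside $G$, which gives the upper bound.

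For the lower bound, couple $G\subseteq G_1$, and suppose that $|F|\le L_rm^r$ and $\chi(G\cup F)\ge m$. By Proposition \ref{prop:local}, $G\cup F$ has a core with at most $C_0p^{-\eps}m$ vertices. If $p\not\to0$, couple $G\subseteq G^{(r)}_{n,x}$ for a fixed $x$ slightly larger than $\lim p$, and apply Lemma \ref{lem:dense}. If $p\to0$, take the set $X$ given by Lemma \ref{lem:manyedges}. By Lemma \ref{lem:firstmoment} with $\alpha=\beta=\eps$, whp only an $O(\eps)$ fraction of the edges of $(G\cup F)[X]$ lie in $G$. In both cases $|F|\ge(1-O(\sqrt\eps))(1-p)L_rm^r$.
\end{proof}

\section{Finding a core}\label{sec:finding}

We now prove Proposition \ref{prop:local}. Throughout, $f=K\Lambda m^t$, $|F|\le f$, and $\Gamma\subseteq\partial G_1\cup F$ satisfies $\chi(\Gamma)\ge m$.

\subsection{The very sparse regime}
Suppose that $d=n^{o(1)}$. By (F1), whp $\partial G_1$ has maximum degree $n^{o(1)}$.

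If $m\ne n^{o(1)}$, let $U$ be the set of vertices of $F$-degree more than $(\eps m)^{t-1}$. Then $|U|=O_\eps(\Lambda m)$, and by (F2) the other vertices can be colored with $O(\eps m)$ colors. So $U$ is a core, with $\cH=\emptyset$.

If $m=n^{o(1)}$, let $U$ be the union of the edges of $F$. Let $R$ be the set of vertices outside $U$ that share an edge of $\partial G_1$ with a vertex of $U$. Both sets have size $n^{o(1)}$, and in particular $|U|\le q^{-\eps}m$. By (F1), the probability that some set of $v\le n^{1/3}$ vertices meets $3v$ edges of $G_1$ in at least $t$ vertices each is at most $\sum_vn^v\,O(v^{t-1}q)^{3v}=o(1)$. So whp every subset of $R$ spans a shadow of bounded average degree, and $R$ can be colored with $O(1)$ colors. Use these colors only on $R$. No edge of $\Gamma$ that avoids $R$ meets both $U$ and its complement. Hence, by (F5),
\[
m\le\chi(\Gamma)\le\max\{(1+\eps)\chi_0,\ \chi(\Gamma[U])\}+O(1).
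\]
Thus $\chi(\Gamma[U])\ge m-O(1)$, and $U$ is again a core.

\subsection{Extending color classes}
From now on the regime is sparse or dense, so $\chi_0\ge n^{\Omega_\eps(1)}$. We shall color greedily, as in \cite{Bol}, by extending the color classes of a small set to large independent sets. Put
\[
w=\lceil n/\log^8n\rceil,\qquad a=\lceil\log^{20}n\rceil.
\]
Let $s\ge0$ be an integer. A \emph{root system} for a vertex set $W$ is either $\cA=\{\emptyset\}$, or a family $\cA$ of at least $a$ nonempty sets of size at most $s$ that are disjoint from each other and from $W$. For a $t$-graph $F$, let $e_F(A,I)$ count the edges of $F$ that lie in $A\cup I$ but not in $A$. Define
\[
\lambda_A(F)=\sum_{T\in F:\ T\subseteq A\cup W,\ T\not\subseteq A}\left(\frac k{|W|}\right)^{|T\cap W|},\qquad
\lambda(F)=\frac1{|\cA|}\sum_{A\in\cA}\lambda_A(F).
\]
So $\lambda(F)$ bounds the mean of $e_F(A,I)$ for a random $A\in\cA$ and a random $k$-set $I\subseteq W$. The next lemma says that we can do nearly as well while also avoiding the random edges.

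\begin{lemma}[Robust independent sets]\label{lem:robust}
Let $s=O_\eps(\Lambda^{t+6})$. There is $\sigma\ge1$, equal to $\log^6n$ in the sparse regime and bounded in the dense regime, such that whp the following holds. For every $W$ with $|W|\ge w$, every root system $\cA$ for $W$, and every $t$-graph $F$, there are $A\in\cA$ and a $k$-set $I\subseteq W$ with
\[
e_{\partial G_1\cup F}(A,I)\le\sigma\lambda(F)+\eps k.
\]
\end{lemma}

The proof is in Appendix \ref{app:robust}. In the sparse regime $\Lambda=\Omega_\eps(\log n)$, so in both regimes $\sigma=O_\eps(\Lambda^6)=k^{o(1)}$.

Let $\sigma_0$ be the value of $\sigma$ for $s=0$. Let $B$ be a large constant, and put
\[
D=\frac1{\sigma_0}\left(\frac m{B\Lambda}\right)^{t-1},\qquad U=\{v:\deg_F(v)>D\},\qquad u=\frac{tf}D.
\]
Then $|U|\le u=O_\eps(\Lambda^{t+6}m)=O_\eps(q^{-\eps}m)$. We shall show that $U$ is a core.

\begin{lemma}[Coloring the leftover]\label{lem:leftover}
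If $B$ is large enough, then whp, for every $F$ with $|F|\le f$ and every $W$ disjoint from $U$, we have $\chi((\partial G_1\cup F)[W])=O(|W|/k+\eps m)$.
\end{lemma}

\begin{proof}
Let $Y\subseteq W$ have size $y$, so that $|F[Y]|\le\min\{f,yD\}$. Put
\[
\varphi(y)=\bigl(\sigma_0\min\{f/y,D\}\bigr)^{1/(t-1)},\qquad \tau(y)=\frac yk+\varphi(y)+wq^{1/(t-1)}+\log n.
\]
We claim that $Y$ contains an independent set of $\partial G_1\cup F$ of size $\Omega(y/\tau(y))$. If $y\ge w$, then Lemma \ref{lem:robust} with $\cA=\{\emptyset\}$ gives a $k$-subset of $Y$ that spans at most $\sigma_0|F[Y]|(k/y)^t+k$ edges, and we apply (F3) to this subset. If $y<w$, we apply (F3) to $Y$ itself. Here we use that, by (F1) and a union bound, whp every $y$-set spans $O(y^tq+y\log n)$ edges of $\partial G_1$.

Thus $O(\tau(y))$ colors suffice to halve an uncolored set of size $y$. Repeat until at most $\eps m$ vertices remain, and give each of them its own color. It remains to sum $\tau(y)$ over the $O(\log n)$ dyadic scales between $\eps m$ and $|W|$. The terms $y/k$ contribute $O(|W|/k)$, and the last two terms of $\tau$ contribute $o(\chi_0)$. We always have $\varphi(y)\le m/(B\Lambda)$, and $\varphi$ decays geometrically along the scales above $f/D$. So the terms $\varphi(y)$ contribute
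\[
O\left(\frac m{B\Lambda}\Bigl(1+\log\frac u{\eps m}\Bigr)\right).
\]
Since $u/m=tK\Lambda\sigma_0(B\Lambda)^{t-1}$, this is at most $\eps m$ when $B$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local} in the sparse and dense regimes]
If $\chi_0/m\to0$, then Lemma \ref{lem:leftover} colors the complement of $U$ with $O(\eps m)$ colors. So $U$ is a core, with $\cH=\emptyset$.

Assume then that $m=O_\eps(\chi_0)$. Let $\cH$ consist of the sets $S\subseteq U$ with $1\le|S|<t$ such that more than $\sqrt k\,m^{t-|S|}$ edges $T\in F$ have $T\cap U=S$. The number of these of size $j$ is at most $K\Lambda m^j/\sqrt k\le m^jk^{-1/3}$, as required.

Take a proper coloring of $\Gamma[U]$ with $b$ classes, all but at most $\eps m$ of them clean. Split the clean classes into \emph{pieces} of size at most $s=\lceil u/(\eps m)\rceil$. This increases the number of classes by at most $\eps m$.

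Let $W$ be disjoint from $U$ with $|W|\ge\eps n$, so that $k/|W|=O_\eps(1/m)$. Let $\cA$ be $\{\emptyset\}$ or a family of at least $\eps m$ pieces. Since pieces are clean,
\[
\lambda(F)=O_\eps\bigl(f/m^t+s^t\sqrt k\bigr)=k^{1/2+o(1)},
\]
and so $\sigma\lambda(F)\le\eps k$. Apply Lemma \ref{lem:robust}, and delete one vertex of $I$ from each edge counted there. We obtain $A\in\cA$ and $I'\subseteq W$ such that $|I'|\ge(1-2\eps)k$ and $A\cup I'$ is independent in $\Gamma$.

Now start with $W=[n]\setminus U$, and repeat the following step while $|W|\ge\eps n$. If at least $\eps m$ pieces have not yet been extended, extend one of them by a set $I'$ as above. Otherwise take $\cA=\{\emptyset\}$ and make $I'$ a new color class. In either case, remove $I'$ from $W$. There are at most $n/((1-2\eps)k)\le(1+5\eps)\chi_0$ steps. By Lemma \ref{lem:leftover}, the vertices left at the end need only $O(\eps m)$ further colors.

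Suppose that a new class was created. Then at most $2\eps m$ classes of $U$ were never extended, and so $\chi(\Gamma)\le(1+5\eps)\chi_0+O(\eps m)<m$, which is false. Hence no new class was created, and $m\le\chi(\Gamma)\le b+O(\eps m)$. Thus $b\ge(1-\sqrt\eps)m$, and $U$ is a core.
\end{proof}

\subsection{Speculations about intermediate shadows}
When $2<t<r$ and $q\to0$, the two bounds in Theorem \ref{thm:general} can differ by a constant factor. The proof of Lemma \ref{lem:steiner} uses that a complete graph can be almost decomposed into copies of $K_r$. An extremal $m$-chromatic $t$-graph need not have such a decomposition, so a denser $t$-graph might be cheaper to plant. We expect the rate to be given by a weighted Erd\H{o}s--Hajnal problem, in which the $t$-graph is fractionally covered by cliques of sizes $t\le j\le r$ and a $j$-clique costs $\log(1/(m^{j-t}n^{r-j}p))$. We have not proved this.

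\appendix

\section{Robust independent sets}\label{app:robust}

We prove Lemma \ref{lem:robust}. The plan is to find, at a slightly larger density, a family of independent sets that covers small sets evenly, and then to amplify the probability with Lemma \ref{lem:sprinkle}. Evenly covering families were used for resilience in \cite{AS}. The idea of combining a weak second moment bound with concentration is due to Frieze \cite{Fri}.

\subsection{Reduction to a binomial $t$-graph}
Passing to a random $w$-subset of $W$, and to a random subfamily of $\cA$ of size $a$ when $\cA\ne\{\emptyset\}$, does not increase the mean of $\lambda(F)$. So we may assume that $|W|=w$, and that $|\cA|=a$ or $\cA=\{\emptyset\}$. There are at most $\exp(n\log n)$ such pairs $(W,\cA)$. We fix one, and show that the conclusion fails for it with probability $O(\exp(-n\log^2n))$.

Let $X=W\cup\bigcup\cA$, so that $|X|\le2w$. A single $t$-set contributes at most $\lambda^*=k/(wa)$ to $\lambda$, and all $t$-sets together contribute at most $(s+k)^t=O(k^t)$. Since $\sigma\le\log^6n$,
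\begin{equation}\label{eq:room}
\frac k{\sigma\lambda^*}\ge n\log^6n.
\end{equation}
Define $q_1<q_2$ by $1-q_1=(1-q)^{1+\eps/8}$ and $1-q_2=(1-q)^{1+\eps/4}$, and let $\theta_2=(1+\eps/4)\theta$. Then $q_2/(q_2-q_1)=O_\eps(1)$. As $\log(w/k)=(1+o(1))\log d/(t-1)$, the definition of $k$ gives
\begin{equation}\label{eq:below}
\theta_2k^{t-1}/t!\le(1-\eps/2)\log(w/k).
\end{equation}

Write $(\partial G_1)[X]=\Gamma\cup\Gamma'$, where $\Gamma$ comes from the edges with exactly $t$ vertices in $X$, and $\Gamma'$ from those with more. Then $\lambda(\Gamma')$ is at most a sum of independent variables in $[0,2^r\lambda^*]$, with total mean $O(k^tqw/n)=O(k/\log^7n)$. By (F1) and \eqref{eq:room}, we have $\sigma\lambda(\Gamma')\le\eps k/2$ except with probability $\exp(-n\log^2n)$. So we may absorb $\Gamma'$ into $F$.

The $t$-graph $\Gamma$ is binomial with density at most $q_1$, and by monotonicity we may take the density to be $q_1$. It remains to show that, with probability $1-O(\exp(-n\log^2n))$,
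\begin{equation}\label{eq:goal}
\text{for every $F$ there are $A\in\cA$ and a $k$-set $I\subseteq W$ with }e_{\Gamma\cup F}(A,I)\le\sigma\lambda(F)+\eps k/2.
\end{equation}
Below, $\Gamma_2$ is the $q_2$-random $t$-graph on $X$.

\subsection{The dense regime}
Here $k=n^{o(1)}$ and $s=o(k)$. Fix $A\in\cA$. For $T\subseteq W$ with $|T|=j\le t$, let $Z_T$ count the $(k-j)$-sets $J\subseteq W\setminus T$ with $e_{\Gamma_2}(A\cup T,J)=0$. Write $Z=Z_\emptyset$.

Two sets $J$ that share $x$ vertices have $g(x)=\binom{b+x}t-\binom bt$ relevant $t$-sets in common, where $b=|A|+j$. The function $g$ is convex and $g(0)=0$, so $g(x)\le(1+o(1))xk^{t-1}/t!$. By \eqref{eq:below},
\[
\frac{\operatorname{Var}Z_T}{(\EE Z_T)^2}\le\sum_{x\ge1}\left(\frac{k^2}{w-t}\right)^xn^{(1-\eps/3)x}\le n^{-\eps/4}.
\]
Moreover $\EE Z_T\le\kappa(k/w)^j\,\EE Z$, where $\kappa=\exp(\theta_2\binom{s+t}t)$. This $\kappa$ is bounded, because $q\Lambda^C$ is bounded for each fixed $C$. The sum of $(k/w)^{|T|}$ over all these $T$ is $n^{o(1)}$. So by the inequalities of Chebyshev and Markov, whp
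\[
Z\ge\tfrac12\EE Z\qquad\text{and}\qquad\sum_{1\le|T|\le t}\bigl(Z_T-\kappa(k/w)^{|T|}\,\EE Z\bigr)_+\le n^{-\eps/9}\,\EE Z.
\]
Call $A$ \emph{regular} if both inequalities hold.

Suppose that $A$ is regular, and choose $I$ uniformly among the sets counted by $Z$. Then $\PP(T\subseteq I)\le Z_T/Z$. Each $T$ is the intersection with $W$ of at most $(s+1)^t$ of the $t$-subsets of $A\cup W$. Hence, for every $F$,
\[
\EE_I\,e_{\Gamma_2\cup F}(A,I)\le2\kappa\lambda_A(F)+1.
\]
With probability at least $1/2$, at least half of the members of $\cA$ are regular. In that case, for every $F$ some regular $A$ has $\lambda_A(F)\le2\lambda(F)$. So $\Gamma_2$ satisfies \eqref{eq:goal} with $\sigma=4\kappa$ and with $1$ in place of $\eps k/2$.

If $\Gamma_2$ has this property and $\Gamma$ violates \eqref{eq:goal}, then $\sigma\lambda^*|\Gamma\setminus\Gamma_2|\ge\eps k/2-1$. By Lemma \ref{lem:sprinkle}(a) and \eqref{eq:room}, the probability that \eqref{eq:goal} fails is therefore $\exp(-\Omega_\eps(n\log^6n))$.

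\subsection{The sparse regime}
Here both $k$ and $w/k$ are at least a fixed positive power of $n$. The number of independent $k$-sets need not be concentrated, so we apply the second moment method to long sequences of $k$-sets.

\begin{lemma}\label{lem:overlap}
Let $\xi=|I\cap J|$, where $I$ and $J$ are independent uniformly random $k$-subsets of $W$. Then
\[
\log\EE\,\ee^{\theta_2\binom\xi t}=O\bigl(k\log n\,(k/w)^t\bigr).
\]
\end{lemma}

\begin{proof}
Let $b=k^2/w$. By \eqref{eq:basic}, it suffices to prove the bound $O(\theta_2b^t)$. Let $x_0=21b+2t\log n$. For $x=zk$ with $x_0<x\le k$, the bound $\PP(\xi=x)\le(\ee b/x)^x$ and \eqref{eq:below} give
\[
\frac1x\log\Bigl(\PP(\xi=x)\,\ee^{\theta_2\binom xt}\Bigr)\le\log\frac{\ee b}x+z^{t-1}(1-\eps/2)\log\frac wk.
\]
If $z<\log^{-2}n$, the right side is at most $\log(\ee/21)+o(1)$. Otherwise, since $b/x=k/(zw)$, it is at most $O(\log\log n)-(\eps/2)\log(w/k)$. In both cases it is at most $-1$. So the values $\xi>x_0$ contribute at most $2n^{-2t}=O(\theta_2b^t)$ to the expectation.

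If $\theta_2x_0^t\le1$, then the values $\xi\le x_0$ contribute at most $1+2\theta_2\EE\binom\xi t\le1+2\theta_2b^t$. Otherwise $x_0$ is at least a fixed power of $n$. Then $x_0\le22b$, and these values contribute at most $\exp(\theta_2(22b)^t)$.
\end{proof}

Let $M=\lceil(w/k)^t/\log^4n\rceil$, and let $\bI=(I_1,\dots,I_M)$ consist of independent uniformly random $k$-subsets of $W$. Let $E(\bI)$ be the family of $t$-sets contained in some $I_i$. For a uniformly random $k$-set $J\subseteq W$, put
\[
Q(\bI)=\EE_J\exp\Bigl(\theta_2\,\bigl|E(\bI)\cap\tbinom Jt\bigr|\Bigr).
\]
By Lemma \ref{lem:overlap},
\[
\EE\,Q(\bI)\le\bigl(\EE\,\ee^{\theta_2\binom\xi t}\bigr)^M=\exp(O(k/\log^3n)).
\]
Call $\bI$ \emph{good} if $Q(\bI)\le4\,\EE Q$, and every $T\subseteq W$ with $1\le|T|\le t$ lies in at most $\sigma M(k/w)^{|T|}$ of the sets $I_i$. Here $\sigma=\log^6n$, so this threshold is at least $\log^2n$. By Markov's inequality and (F1), $\bI$ is good with probability at least $1/2$.

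Consider the following function of $\Gamma_2$:
\[
Z=\EE_{\bI}\Bigl[1_{\bI\text{ good}}\,1_{E(\bI)\cap\Gamma_2=\emptyset}\,\ee^{\theta_2|E(\bI)|}\Bigr].
\]
Then $\EE Z\ge1/2$. Let $\bI'$ be an independent copy of $\bI$. Since $|E(\bI)\cap E(\bI')|\le\sum_i|E(\bI)\cap\binom{I'_i}t|$,
\[
\EE Z^2\le\EE\bigl[1_{\bI\text{ good}}\,\ee^{\theta_2|E(\bI)\cap E(\bI')|}\bigr]\le\EE\bigl[1_{\bI\text{ good}}\,Q(\bI)^M\bigr]\le\exp(O(Mk/\log^3n)).
\]
By the Cauchy--Schwarz inequality, with probability at least $\exp(-O(Mk/\log^3n))$ there is a good sequence of sets that are all independent in $\Gamma_2$.

Let $\pi$ be the probability that there is no good sequence with $\sum_i|\Gamma[I_i]|\le\eps kM/4$. In a good sequence, each $t$-set lies in at most $2\log^2n$ of the sets. So if $\pi>0$, Lemma \ref{lem:sprinkle}(a) gives
\[
\frac{\eps kM}{8\log^2n}\le O_\eps\left(\log\frac1\pi+\frac{Mk}{\log^3n}\right).
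\]
Hence $\log(1/\pi)=\Omega_\eps(kM/\log^2n)$, which is at least $n\log^2n$.

Finally, let $\Gamma''$ consist of the edges of $\Gamma$ that are not contained in $W$. Then $\EE\,\lambda(\Gamma'')=O(qs^tk^{t-1})$, which is polylogarithmic in $n$. By (F1) and \eqref{eq:room}, we have $\sigma\lambda(\Gamma'')\le\eps k/4$ except with probability $\exp(-n\log^2n)$.

Take a good sequence with $\sum_i|\Gamma[I_i]|\le\eps kM/4$. For any $F$, the average of $e_{\Gamma\cup F}(A,I_i)$ over $A\in\cA$ and $1\le i\le M$ is at most
\[
\eps k/4+\sigma\lambda(\Gamma'')+\sigma\lambda(F)\le\sigma\lambda(F)+\eps k/2.
\]
This proves \eqref{eq:goal}, and with it Lemma \ref{lem:robust}. \qed

\end{document}
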